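# A short proof of the Hu–Yau conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amerik, Soldatenkov and Verbitsky proved that a bimeromorphic map of compact hyperkähler manifolds which is not regular in codimension two is a composition of maps that are Mukai flops outside codimension three. We give a shorter proof, which treats projective and non-projective manifolds alike. The main new step is an elementary finiteness argument for Kähler cones, which replaces the boundedness theorem for MBM classes.

## 1. Introduction

A *hyperkähler manifold* is a simply connected compact Kähler manifold whose holomorphic 2-forms are spanned by a symplectic form $\sigma$. Its dimension is $2n$. We assume $n\ge2$, since bimeromorphic maps of K3 surfaces are isomorphisms.

Let $\mathcal N=\{A\in\mathfrak{sl}_3:\operatorname{rk}A\le1\}$. Recording the image or the kernel of $A$ gives the two resolutions that form the Mukai flop:
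$$T^*\mathbb P^2\longrightarrow\mathcal N\longleftarrow T^*\check{\mathbb P}^2.\tag{1}$$

We use the definitions of [ASV, §2]. A bimeromorphic map of complex manifolds is a *Mukai elementary transformation in codimension two* if it factors through proper maps $X\to Y\leftarrow X'$ such that:

- $Y$ is normal and not smooth, and both maps are isomorphisms over $Y_{\rm reg}$;
- near each singular point of $Y$, the diagram is the product of a polydisc with the restriction of (1) to a neighbourhood of the vertex.

A *Hu–Yau transformation* is a bimeromorphic map which takes this form after closed analytic subsets of codimension at least three are removed from its source and target.

**Theorem.** *Let $\phi:M\dashrightarrow M'$ be a bimeromorphic map of hyperkähler manifolds that is not regular in codimension two. Then $\phi$ is a composition of finitely many Hu–Yau transformations between hyperkähler manifolds.*

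**Previous work.** Hu and Yau [HY] conjectured a factorization of this kind. For projective fourfolds it follows from Burns–Hu–Luo [BHL] and Wierzba–Wiśniewski [WW]. The formulation above, and the only earlier proof known to us, are due to Amerik, Soldatenkov and Verbitsky [ASV, Theorem 2.5], under their standing assumption $b_2\ge6$.

**What is new.** We keep the plan of [ASV]: cross walls, reduce each crossing to dimension four, and absorb the crossings of higher codimension. We also keep three of their background results, stated in §2 as (H), (C) and (WW). The remaining machinery is replaced as follows.

| Step | In [ASV] | Here |
|---|---|---|
| Finitely many walls are crossed | Teichmüller space, MBM classes, and their boundedness [AV20], proved by homogeneous dynamics | A bounded set of integral linear forms is finite (Proposition 2) |
| Both sides of a wall contract to the same space | Two cases; the non-projective one uses orbit closures and locally trivial deformations | The negativity lemma (Lemma 3) |
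| Reduction to dimension four | Kaledin's stratification, semismallness, and an inductive symplectic splitting | A direct use of Hamiltonian flows (Proposition 6) |
| Applying [WW] to an analytic slice | Deformation invariance of contraction centres [AV21] | Classical local algebraization (Lemma 5) |

No result proved in [ASV] is used. Ergodic theory and the hypothesis on $b_2$ survive only inside the published proof of the contraction theorem (C). If $b_2\ge6$, or if $M$ is projective, all our inputs are published. The remaining cases use the preprint [HX], and only for (C).

## 2. Results used

A *model* is a hyperkähler manifold $X$ with a bimeromorphic map $M\dashrightarrow X$, up to isomorphism compatible with that map. We regard $M$ and $M'$ as models via the identity and $\phi$. We scale the symplectic forms of all models so that they correspond.

Models are isomorphic in codimension one. This identifies their groups $H^2(X,\mathbb Z)$, with their Hodge structures and Beauville–Bogomolov forms $q$. Their Kähler cones $\mathcal K_X$ thus become open convex subsets of the positive cone in $H^{1,1}(M,\mathbb R)$.

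**(H)** *The closure of $\bigcup_X\mathcal K_X$ is convex* [Hu, Proposition 4.2].

**(C)** *Let $\alpha$ lie in the relative interior of a codimension-one face of $\overline{\mathcal K}_X$, with $q(\alpha)>0$. There is a bimeromorphic morphism from $X$ to a normal compact complex space which contracts exactly the curves $C$ with $\alpha\cdot C=0$.*

For $b_2\ge6$ this is [BL, Corollary 5.9] or [AV21, Theorem 4.6], also quoted in [ASV, §3.2]. For projective $X$ it is the base-point-free theorem for $\mathbb R$-divisors, applied to the $q$-orthogonal projection of $\alpha$ to $\mathrm{NS}(X)_{\mathbb R}$. In general it is a special case of [HX, Theorem 1.4], since $\alpha$ is nef and big.

**(WW)** *A projective birational morphism from a symplectic fourfold to a normal quasi-projective variety which is small (contracts no divisor) is analytically isomorphic to $T^*\mathbb P^2\to\mathcal N$ near each nontrivial fibre* [WW, Theorem 1.1].

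We also use Hodge symmetry for manifolds bimeromorphic to compact Kähler manifolds, and the following standard facts. In (a)–(c), $\rho:V\to Q$ is a proper bimeromorphic morphism from a manifold to a normal space.

**(a)** The fibres of $\rho$ are connected by chains of curves (Zariski's theorem and Hironaka's Chow lemma).

**(b)** An exceptional $\mathbb R$-divisor of degree $\le0$ on all contracted curves is effective (the negativity lemma; see [Wa, Lemma 1.3]). By (a), its support contains every fibre it meets.

**(c)** If $K_V$ is trivial, then $R^i\rho_*\mathcal O_V=0$ for $i>0$ (Grauert–Riemenschneider). If $\rho$ is also projective, then near any fibre each closed holomorphic 2-form is the differential of a holomorphic 1-form [WW, §2.4].

**(d)** A normal isolated singularity, together with a coherent sheaf that is locally free off the singular point, is the analytic germ of an affine variety with an algebraic coherent sheaf. This holds for completions by [Ar69, Theorem 3.8] and [El, Théorème 3], and hence for analytic germs by [Ar68].

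## 3. Factorization into wall-crossings

Let $p:W\to X$ and $p':W\to X'$ be a common resolution of two models. Write $K_W$ for the divisor of $\sigma^n$ on $W$. It is the Jacobian divisor of both $p$ and $p'$, so its support is the exceptional locus of both.

For $\beta\in H^2(M,\mathbb R)$ there is a unique exceptional $\mathbb R$-divisor $D_{X,X'}(\beta)$ such that
$$p^*\beta-p'^*\beta=[D_{X,X'}(\beta)].$$
It is linear in $\beta$, integral on integral classes, and zero on $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$. It is compatible with pullback to higher resolutions.

**Lemma 1.** *If $\beta\in\overline{\mathcal K}_{X'}$, then $D_{X,X'}(\beta)\ge0$. If $\beta\in\mathcal K_{X'}$ and $X\dashrightarrow X'$ is not holomorphic at $x$, then the support of $D_{X,X'}(\beta)$ contains $p^{-1}(x)$.*

*Proof.* On a curve $C$ contracted by $p$, the divisor has degree $-p'^*\beta\cdot C\le0$. So it is effective by (b). In the second case $p'$ is not constant on $p^{-1}(x)$, so by (a) this degree is negative for some $C\subset p^{-1}(x)$. The support therefore meets this fibre, and by (b) contains it. ∎

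Call two models $X,X'$ *adjacent at $\alpha$* if their Kähler cones are disjoint and some hyperplane cuts a ball centred at $\alpha$ into two open halves, one in $\mathcal K_X$ and one in $\mathcal K_{X'}$. Such an $\alpha$ satisfies the hypotheses of (C).

**Proposition 2.** *There are models $M=X_0,X_1,\dots,X_m=M'$ such that consecutive ones are adjacent.*

The proof rests on the fact that blowing up a point has the same discrepancy on every model. Bounded discrepancies also underlie Shokurov's approach to termination of flips, applied to projective symplectic varieties in [MZ, LP].

*Proof.* Choose $\omega\in\mathcal K_M$, $\omega'\in\mathcal K_{M'}$ and an open ball $B$ centred at $0$ in $H^{1,1}(M,\mathbb R)$, with $\omega+2B\subset\mathcal K_M$ and $\omega'+2B\subset\mathcal K_{M'}$. Put $\Omega=[\omega,\omega']+B$.

Let $v$ range over the exceptional divisors of the blow-ups of all points of all models. For a model $X$, let $\lambda_{v,X}(\beta)$ be the coefficient of $v$ in $D_{M,X}(\beta)$, computed on a resolution where $v$ appears. Then $\lambda_{v,M}=0$, and $\lambda_{v,X'}-\lambda_{v,X}$ is the coefficient of $v$ in $D_{X,X'}$. Lemma 1 gives
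$$\lambda_{v,X}\le\lambda_{v,X'}\quad\text{on }\mathcal K_{X'}.\tag{2}$$

*Step 1: the set $\Lambda$ of all forms $\lambda_{v,X}$ with $\mathcal K_X\cap\Omega\ne\emptyset$ is finite.*

Fix a common resolution $W_0$ of $M$ and $M'$. Choose $c_0>0$ with $D_{M,M'}(\beta)\le c_0K_{W_0}$ for all $\beta\in\omega'+2B$. On a higher resolution $W$, the pullback of $K_{W_0}$ is at most $K_W$, and the coefficient of $v$ in $K_W$ is $2n-1$. Hence, for every $v$,
$$\lambda_{v,M'}\le c:=(2n-1)c_0\quad\text{on }\omega'+2B.$$

By (2), every $\lambda_{v,X}$ is at most $0$ on $\omega+2B$ and at most $c$ on $\omega'+2B$. By linearity it is at most $c$ on $\Omega+B$.

If $\beta\in\mathcal K_X\cap\Omega$, then (2) also gives $\lambda_{v,X}(\beta)\ge\lambda_{v,M}(\beta)=0$. Since $\beta+B\subset\Omega+B$ and $B=-B$, we get $|\lambda_{v,X}|\le c$ on $B$. These forms vanish on $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$. So $\Lambda$ is a bounded subset of the lattice $\operatorname{Hom}(H^2(M,\mathbb Z),\mathbb Z)$, and is finite.

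*Step 2: a finite hyperplane arrangement separates the Kähler cones meeting $\Omega$.*

The hyperplanes $\{\lambda=\lambda'\}$, for distinct $\lambda,\lambda'\in\Lambda$, cut $\Omega$ into finitely many open convex cells. Let $X\neq X'$ be models whose Kähler cones meet $\Omega$. After possibly exchanging them, $X\dashrightarrow X'$ fails to be holomorphic at some point. Let $v$ come from blowing up that point. By Lemma 1, the form $\lambda_{v,X'}-\lambda_{v,X}$ is positive on $\mathcal K_{X'}$ and nonpositive on $\mathcal K_X$. Thus the two cones are disjoint, and no cell meets both.

By (H), the union of the Kähler cones is dense in $\Omega$. Each cell therefore lies in the closure of a single $\mathcal K_X$. As the cell is open and $\mathcal K_X$ is open and convex, the cell lies in $\mathcal K_X$.

A general segment from $\omega+B$ to $\omega'+B$ crosses the hyperplanes one at a time. List the models of the cells it visits, omitting consecutive repetitions. ∎

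In the rest of §3 and in §§4–5, we fix models $X,X'$ adjacent at $\alpha$. Let $\pi:X\to Y$ be given by (C), and put $S=\operatorname{Sing}Y$.

**Lemma 3.** *The induced map $\pi':X'\dashrightarrow Y$ is holomorphic. Both $\pi$ and $\pi'$ are small, and are isomorphisms over $Y\setminus S$. The map $X\dashrightarrow X'$ is not holomorphic at any point of $\pi^{-1}(S)$.*

*Proof.* Lemma 1, applied in both directions, gives $p^*\alpha=p'^*\alpha$. So every curve contracted by $p'$ has degree zero against $p^*\alpha$, and is contracted by $\pi p$. By (a), $\pi p$ is constant on the fibres of $p'$. It therefore descends to a holomorphic map $\pi'$.

Write $2\alpha=\beta+\beta'$ with $\beta\in\mathcal K_X$ and $\beta'\in\mathcal K_{X'}$. A curve $C$ contracted by $\pi$ has $\beta'\cdot C<0$. Suppose $X\dashrightarrow X'$ were holomorphic at a point of $C$. We could choose $p$ to be an isomorphism over that point. The strict transform $\widetilde C$ would then give
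$$\beta'\cdot C=p'^*\beta'\cdot\widetilde C+D_{X,X'}(\beta')\cdot\widetilde C\ge0,$$
a contradiction.

So the exceptional locus of $\pi$ lies in the indeterminacy locus of $X\dashrightarrow X'$, and $\pi$ is small. Then $\pi'$ is small too, since $X$ and $X'$ agree in codimension one. Over $Y\setminus S$, the exceptional locus of either map is the zero set of its Jacobian. It contains no divisor, so it is empty. Finally, the fibres over $S$ are connected and of positive dimension, so $\pi^{-1}(S)$ is the exceptional locus of $\pi$. ∎

## 4. Thin sets

The following argument is standard for symplectic resolutions; compare [Wi, Ka].

**Lemma 4.** *Every irreducible closed analytic $T\subset Y$ carries a holomorphic 2-form $\sigma_T$, defined on a resolution, with the following property. If $Z$ is an irreducible closed analytic subset of $X$ or $X'$ with image $T$, then $\sigma|_Z$ is generically the pullback of $\sigma_T$.*

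*Proof.* By (c), there is $\eta\in H^2(Y,\mathcal O_Y)$ with $\pi^*\eta=[\bar\sigma]$. Also $\pi'^*\eta=[\bar\sigma]$, as can be checked on a common resolution. By Hodge symmetry, the pullback of $\eta$ to a resolution $\widetilde T$ is $[\bar\sigma_T]$ for a unique holomorphic 2-form $\sigma_T$.

Take a resolution of $Z$ that maps to $\widetilde T$. On it, the pullbacks of $\bar\sigma$ and $\bar\sigma_T$ have the same Dolbeault class. By Hodge symmetry they are equal. ∎

For irreducible $T$ in a model, put $\sigma_T=\sigma|_{T_{\rm reg}}$. Call a closed analytic subset $A$ of a model, or of $Y$, *thin* if $\sigma_T^{\,n-2}=0$ for every irreducible closed analytic $T\subset A$. For $n=2$ this means that $A$ is empty. This notion is a variant of the symplectic rank condition of [ASV, §5]. It has three properties.

**(T1)** Finite unions and closed analytic subsets of thin sets are thin. So are closed analytic sets of dimension less than $2n-4$.

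**(T2)** Images and preimages of thin sets under $\pi$ and $\pi'$ are thin. Indeed, in Lemma 4 we have $\sigma_Z^{n-2}=0$ if and only if $\sigma_T^{n-2}=0$. Moreover, every irreducible subset of the image of $A$ is the image of an irreducible subset of $A$.

**(T3)** A thin subset of a model has codimension at least three. Indeed, a symplectic form has rank at least $2n-2k$ on a subspace of codimension $k$.

## 5. The structure of one wall-crossing

The statement (WW) assumes a quasi-projective target. We need it for analytic germs.

**Lemma 5.** *Let $(Q,y)$ be a normal four-dimensional germ with $\operatorname{Sing}Q=\{y\}$. Let $\rho:V\to Q$ be a small resolution, where $V$ is Kähler and carries a holomorphic symplectic form $\sigma$. Then near $F=\rho^{-1}(y)$, the map $\rho$ is isomorphic to $T^*\mathbb P^2\to\mathcal N$.*

*Proof.* We shrink $Q$ freely. By the vanishing in (c), near $F$ every integral class of degree two is a Chern class, and every exact real $(1,1)$-form is $\partial\bar\partial$-exact. So the Kähler form is a real linear combination of curvature forms of Hermitian line bundles. Approximating the coefficients by rationals gives a positive line bundle near $F$. Hence there is a $\rho$-very ample line bundle $L$.

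The sheaf $\rho_*L$ is invertible off $y$, and $V$ is the closure of $Q\setminus\{y\}$ in $\mathbb P(\rho_*L)$. Apply (d) to $(Q,\rho_*L)$ and take the same closure algebraically. We may then assume that $\rho$ is a small projective resolution of a normal affine variety, with $\sigma$ defined on an analytic neighbourhood of $F$.

By (c), $\sigma=d\theta$ near $F$. By relative GAGA for $\rho_*\Omega^1_V$, we can write $\theta=\sum g_i\theta_i$, where the $\theta_i$ are algebraic 1-forms on $V$ and the $g_i$ are holomorphic germs at $y$. Replace each $g_i$ by a regular function congruent to it modulo $\mathfrak m_y^2$. This gives an algebraic 1-form $\theta'$ with $d\theta'=\sigma$ at every point of $F$. Thus $d\theta'$ is symplectic over a Zariski neighbourhood of $y$, and (WW) applies. ∎

**Proposition 6.** *There is a thin set $N\subset S$ such that, near every point of $S\setminus N$, the diagram $X\to Y\leftarrow X'$ is the product of a polydisc with the germ of (1) at the vertex.*

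*Proof.* For open $U\subset Y$, normality gives
$$\mathcal O(U)=\mathcal O(\pi^{-1}U)=\mathcal O(\pi'^{-1}U).$$
So a function $f\in\mathcal O(U)$ has a Hamiltonian vector field $H_f$ on both preimages, and $\{f,g\}=\sigma(H_f,H_g)$ is a Poisson bracket on $\mathcal O_Y$. Let $N\subset S$ be the closed analytic set where this bracket has rank less than $r:=2n-4$.

Any $\mathcal O(U)$-linear combination of Hamiltonian fields induces a derivation of $\mathcal O_U$. Its local flows on $X$, $Y$ and $X'$ commute with $\pi$ and $\pi'$. By properness they exist, for small time, near whole fibres. They preserve $S$, so $H_f$ is tangent to $E=\pi^{-1}(S)$.

*Step 1: $\dim S\le r$, and $N$ is thin.*

Let $T$ be a component of $S$, and $Z$ a component of $E$ mapping onto it. Take a general point $z\in Z$, and put $y=\pi(z)$. For $f\in\mathcal O_{Y,y}$ put $h_f=d\pi(H_f(z))$, a tangent vector to $T$ at $y$. Since $H_f(z)$ is tangent to $Z$, Lemma 4 gives
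$$\sigma_T(h_f,\cdot)=d_y(f|_T),\qquad \{f,g\}(y)=\sigma_T(h_f,h_g).$$
Every covector on $T$ at $y$ has the form $d_y(f|_T)$. So $\sigma_T$ is nondegenerate at $y$, and the bracket has rank $\dim T$ there.

In particular $\dim T$ is even. Since $\dim T<\dim Z\le2n-2$, we get $\dim T\le r$. If equality holds, then $T\not\subset N$. Hence $\dim N<r$, and $N$ is thin by (T1).

*Step 2: splitting off a polydisc.* This is the flow argument behind the splitting theorems of Weinstein and Kaledin [Ka]. We do not need the splitting to be symplectic.

Let $y\in S\setminus N$. Choose functions $f_1,\dots,f_r$ vanishing at $y$ such that the matrix $(\{f_i,f_j\})$ is invertible near $y$. Let $Q$ be their common zero set, and put $V=\pi^{-1}(Q)$ and $V'=\pi'^{-1}(Q)$. At each point the fields $H_{f_i}$ span a symplectic subspace of dimension $r$. Hence $V$ and $V'$ are smooth symplectic fourfolds, with tangent spaces orthogonal to these subspaces. They are Kähler, being submanifolds of $X$ and $X'$.

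Inverting the matrix gives combinations $\xi_1,\dots,\xi_r$ of the $H_{f_j}$ with $\xi_i(f_j)=\delta_{ij}$. Consider the map
$$(x,t)\longmapsto e^{t_1\xi_1}\cdots e^{t_r\xi_r}(x).$$
Its inverse reads off $t=(f_1,\dots,f_r)$ and applies the flows backwards in the opposite order. Over a neighbourhood of $y$, it therefore identifies
$$(V\to Q\leftarrow V')\times\Delta^r\quad\text{with}\quad X\to Y\leftarrow X'.$$
Thus $Q$ is normal, and $V,V'$ are small resolutions of it. Since $\dim S\le r$, the singular point $y$ of $Q$ is isolated.

*Step 3: identifying the flop.*

The blow-up of the vertex of $\mathcal N$ has the flag variety of $\mathbb C^3$ as its exceptional divisor. This variety has exactly two $\mathbb P^1$-fibrations, and contracting them gives the two sides of (1).

By Lemma 5 we may identify $Q$ with a neighbourhood of the vertex, and each of $V,V'$ is obtained from $\mathrm{Bl}_yQ$ by contracting one of these fibrations. If it were the same one, $X\dashrightarrow X'$ would be holomorphic near $\pi^{-1}(y)$, contrary to Lemma 3. So $V\to Q\leftarrow V'$ is the diagram (1), up to the transposition $A\mapsto A^t$, which exchanges its two sides. ∎

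## 6. Proof of the theorem

Proposition 2 and Lemma 3 factor $\phi$ as
$$M=X_0\to Y_1\leftarrow X_1\to\cdots\to Y_m\leftarrow X_m=M'.$$
Let $S_i=\operatorname{Sing}Y_i$, and call step $i$ *essential* if $S_i$ is not thin. For an essential step, let $N_i$ be given by Proposition 6. For the other steps put $N_i=S_i$.

We can *transport* a closed analytic set along the diagram by taking images and preimages alternately. By (T2), transport preserves thinness. All the maps are surjective, so transporting a set to another space and back can only enlarge it.

Consider a block of consecutive steps $X_a\dashrightarrow X_b$, and a step $k$ in it such that no other step of the block is essential. Transport all the sets $N_i$ of the block to $Y_k$, and let $T_k$ be their union. Then transport $T_k$ outwards, obtaining thin sets $T_i\subset Y_i$ and $Z_i\subset X_i$ throughout the block.

For $i\ne k$, both $Z_{i-1}$ and $Z_i$ contain the whole preimage of $S_i$. By Lemma 3,
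$$X_{i-1}\setminus Z_{i-1}\;\cong\;Y_i\setminus T_i\;\cong\;X_i\setminus Z_i\qquad(i\ne k).$$
Hence the map $X_a\setminus Z_a\dashrightarrow X_b\setminus Z_b$ is identified with the restriction of $X_{k-1}\to Y_k\leftarrow X_k$ to $Y_k\setminus T_k$. By (T3), $Z_a$ and $Z_b$ have codimension at least three. There are two cases.

- If step $k$ is not essential, then $S_k\subset T_k$. The block is an isomorphism outside $Z_a$ and $Z_b$.
- If step $k$ is essential, then $S_k\not\subset T_k$ by (T1), while $N_k\subset T_k$. By Proposition 6, the block is a Hu–Yau transformation.

Since $\phi$ is not regular in codimension two, we have $m\ge1$, and the first case applied to the whole chain shows that some step is essential. Divide the chain into consecutive blocks, each containing exactly one essential step. Each block is a Hu–Yau transformation between hyperkähler manifolds, and their composition is $\phi$. ∎
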